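\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Haar expansions of almost every translate]{Unconditional convergence of Haar expansions for almost every translate in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
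We determine the Triebel-Lizorkin spaces on $\R^d$ in which the Haar series of almost every translate of each element converges unconditionally. For the Sobolev spaces $L^s_p$, $1<p<\infty$, the condition is $-1<s<\min\{1/p,1/2\}$. This includes spaces where the Haar system is a conditional basis and spaces where it is not a basis. We also find which moments of the maximal Haar projection, as a function of the translation, are finite, and relate their growth to the Haar projection numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cD_j$, $j\ge0$, consist of the cubes $2^{-j}(\mu+[0,1)^d)$, $\mu\in\Z^d$. With $h^{(0)}=\one_{[0,1)}$ and $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$, the Haar system $\mathscr H$ on $\R^d$ is formed by the functions
\[
h_I(x)=\prod_{k=1}^d h^{(\epsilon_k)}(2^jx_k-\mu_k),\qquad I=(j,\mu,\epsilon),
\]
where $\epsilon\in\{0,1\}^d$, and $\epsilon\ne0$ if $j\geq1$. We call $j$ the level of $I$. The letter $I$ also denotes the underlying cube, with side length $\ell(I)=2^{-j}$. The Haar coefficients and projections are
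\[
c_I(f)=|I|^{-1}\inn f{h_I},\qquad P_Ef=\sum_{I\in E}c_I(f)h_I .
\]
We work in the complex Triebel-Lizorkin spaces $F^s_{p,q}=F^s_{p,q}(\R^d)$, $0<p,q<\infty$. For $1<p<\infty$ and $q=2$ these are the Sobolev spaces $L^s_p$. Put
\begin{equation}\label{par}
\kappa(u)=\max\Big\{\frac1u-1,\frac du-d\Big\},\qquad \rho=\min\{1,p,q\},\qquad \sigma=\frac d\rho-d .
\end{equation}

Triebel \cite{Tr10} proved that $\mathscr H$ is an unconditional basis of $F^s_{p,q}$ if
\begin{equation}\label{old}
\max\{\kappa(p),\kappa(q)\}<s<\min\{1,1/p,1/q\}.
\end{equation}
Seeger and Ullrich \cite{SU} showed that \eqref{old} is necessary when $d=1$ and $1<p,q<\infty$; see also \cite{SU2}. Garrig\'os, Seeger and Ullrich \cite[Theorem 1.1]{GSU2} extended this to all $d,p,q$. They also proved \cite{GSU1} that $\mathscr H$, suitably ordered, is a Schauder basis for every $q$ when $\kappa(p)<s<\min\{1,1/p\}$.

The space $F^s_{p,q}$ is translation invariant, but the dyadic grid is not. We ask how much of the failure outside \eqref{old} is caused by the position of the grid relative to the function. Write $f^t=f(\cdot+t)$. As a distribution in $t$, the coefficient $c_I(f^t)$ is the convolution of $f$ with $|I|^{-1}h_I(-\cdot)$. Say that $F^s_{p,q}$ has \emph{property} (AE) if, for every $f\in F^s_{p,q}$, these convolutions are locally integrable functions and
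\[
f^t=\sum_Ic_I(f^t)h_I
\]
with unconditional convergence in $F^s_{p,q}$, for almost every $t\in\R^d$.

\begin{theorem}\label{main}
Let $d\ge1$, $0<p,q<\infty$ and $s\in\R$. Then $F^s_{p,q}$ has property {\rm(AE)} if and only if
\begin{equation}\label{new}
\sigma-1<s<\min\{1,1/p,1/q\}.
\end{equation}
For $1\le p,q<\infty$ this is the range $-1<s<\min\{1/p,1/q\}$.
\end{theorem}

Thus discarding a null set of translations lowers the left endpoint of \eqref{old} by $\min\{1,\max\{1/p,1/q\}\}$. The range gained includes spaces on which the functionals $c_I$ are not even continuous. The right endpoint does not move, and there the negative result of \cite{SU} holds in a stronger form.

\begin{theorem}\label{every}
Let $\kappa(p)<s<\min\{1,1/p\}$ and suppose that \eqref{new} fails. (For $1<p,q<\infty$ this means $1/q\le s<1/p$.) Then for all $f$ in a dense $G_\delta$ subset of $F^s_{p,q}$ there is no $t\in\R^d$ for which the Haar series of $f^t$ converges unconditionally.
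\end{theorem}

In \cite{SU} the two triangles in which $\mathscr H$ is a conditional basis are treated together by duality. Under translation they behave in opposite ways, as Figure \ref{fig} shows.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.9]
\fill[black!40] (0,-.5)--(0,0)--(.5,.5)--(1,.5)--(1,0)--(.5,-.5)--cycle;
\fill[black!12] (0,-1)--(0,-.5)--(.5,-.5)--(1,0)--(1,-1)--cycle;
\draw[dashed] (0,0)--(1,1)--(1,0)--(0,-1);
\draw[->] (-.1,0)--(1.25,0) node[right]{$1/p$};
\draw[->] (0,-1.1)--(0,1.1) node[above]{$s$};
\node[left] at (0,1){$1$}; \node[left] at (0,.5){$1/2$};
\node[left] at (0,-.5){$-1/2$}; \node[left] at (0,-1){$-1$};
\end{tikzpicture}
\caption{The spaces $L^s_p$. Unconditional convergence holds for all translates in the dark region and for almost all in the light region. In the white triangle it fails for all translates of a generic $f$.}\label{fig}
\end{figure}

\subsection*{\it Quantitative results}
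Define the $\Z^d$-periodic function
\[
\cU_f(t)=\sup_{E\text{ finite}}\|P_Ef^t\|_{F^s_{p,q}}
\]
and the numbers
\[
\Gamma_r=\sup\big\{\|\cU_f\|_{L_r([0,1)^d)}:f\in C_c^\infty,\ \|f\|_{F^s_{p,q}}\le1\big\}.
\]
The case $r=\infty$ is the uniform boundedness of the $P_E$, which is the subject of \eqref{old}. The next theorem settles every other exponent.

\begin{theorem}\label{moments}
Let $0<p,q,r<\infty$. Then $\Gamma_r<\infty$ if and only if
\begin{equation}\label{rrange}
\max\{\sigma-1,\ \kappa(p)-1/r\}<s<\min\{1,1/p,1/q\}.
\end{equation}
In that case $\|\cU_f\|_{L_r([0,1)^d)}\lc\|f\|_{F^s_{p,q}}$ for all $f\in F^s_{p,q}$.
\end{theorem}

For $r\le p$ the conditions \eqref{rrange} and \eqref{new} coincide. The proof also gives an averaged dyadic characterization. For a sequence $b=(b_I)$ let
\[
\|b\|_{p,q}=\Big\|\Big(\sum_I|b_I|^q\one_I\Big)^{1/q}\Big\|_p ,
\]
and put $b_I(f)=\ell(I)^{-s}c_I(f)$.

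\begin{corollary}\label{dyad}
If \eqref{rrange} holds, then for $f\in F^s_{p,q}$
\[
\|f\|_{F^s_{p,q}}\approx\Big(\int_{[0,1)^d}\|b(f^t)\|_{p,q}^r\,dt\Big)^{1/r}.
\]
\end{corollary}

The restriction $s>\kappa(q)$ in \eqref{old} does not appear in \eqref{rrange}. It shows up instead in the growth of $\Gamma_r$.

\begin{theorem}\label{growth}
Let $1\le q<p<\infty$. Then, for $r\ge2$ and with constants independent of $r$,
\[
\Gamma_r\approx\begin{cases}r^{\frac1q-1-s}&\text{if }\frac1p-1<s<\frac1q-1,\\ \log r&\text{if }s=\frac1q-1.\end{cases}
\]
\end{theorem}

For $d=1$ and $q>1$ the right-hand side is the order, found in \cite{SU}, of the upper Haar projection number $\gamma^*(F^s_{p,q};r)$. This is the largest norm of a Haar projection that uses at most $r$ levels. So outside a set of translations of measure $e^{-r}$, all Haar projections of $f^t$ satisfy the bound which holds in general for projections with $r$ levels.

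Averaging over dyadic grids is a classical device. The closest earlier result known to us is Davis' theorem \cite{Da} for Hardy spaces, which says in particular that almost every translate of a function in $H^1$ lies in dyadic $H^1$. This corresponds to $(s,p,q)=(0,1,2)$; see \cite{GJ} for the dual statement. Random grids are also central in \cite{NTV}. A different way to pass beyond \eqref{old}, by characterizing norms through a fixed oversampled Haar system, is studied in \cite{GSU3}. Our upper bounds rest on a logarithmic estimate for shifts of Figiel's type \cite{Fi} and on a concentration inequality of Talagrand \cite{Ta}. Our lower bounds use random signs and sparse arrays of atoms, ideas taken from \cite{SU} and \cite{CS}.

\subsection*{\it Guide through the paper}
Section \ref{prel} contains the facts we need about sequence spaces, shifts and Haar sums. All positive assertions are proved in \S\ref{upper}. In \S\ref{test} we construct test functions that are bad for every translation, which completes Theorems \ref{main} and \ref{every}. The lower bounds for $\Gamma_r$ are in \S\ref{lower}, and \S\ref{remarks} contains some remarks.

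\section{Preliminaries}\label{prel}

We write $\|f\|$ for the usual Fourier-analytic quasi-norm of $F^s_{p,q}$, which is translation invariant. Both $\|\cdot\|^\rho$ and $\|\cdot\|_{p,q}^\rho$ are subadditive. Norms of functions of $t$ are taken over $[0,1)^d$, which we regard as a probability space. The concentric dilate of a cube $J$ is written $KJ$, and $\cM$ is the Hardy-Littlewood maximal operator.

We use the Fefferman-Stein inequality \cite{FS}: $\cM$ is bounded on $L_p(\ell_q)$ for $1<p,q<\infty$. It implies, for all $p,q$, that $\|b\|_{p,q}$ changes only by a bounded factor if each $I$ is replaced by a cube of comparable size at distance $O(\ell(I))$.

\subsection{Wavelets, atoms and local means}
The following facts can be found in \cite[Chapter 1]{Tr08}; see also \cite{FJ}. Let $\psi_J$ be sufficiently smooth orthogonal Daubechies wavelets, indexed like $\mathscr H$, with $\|\psi_J\|_2^2=|J|$ and support in $KJ$. Then
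\begin{equation}\label{wav}
f=\sum_Jw_J\ell(J)^s\psi_J,\qquad \|f\|\approx\|w\|_{p,q},
\end{equation}
defines an isomorphism between $F^s_{p,q}$ and the sequence space. Let $\phi\in C_c^\infty$ have sufficiently many vanishing moments, and put $\phi_J(x)=\phi(2^lx-\mu)$ for the cube $J=2^{-l}(\mu+[0,1)^d)$. Then
\begin{equation}\label{atoms}
\Big\|\sum_J\lambda_J\ell(J)^s\phi_J\Big\|\lc\|\lambda\|_{p,q},\qquad
\big\|\big(\ell(J)^{-s}|J|^{-1}\inn f{\phi_J}\big)_J\big\|_{p,q}\lc\|f\|.
\end{equation}

Let $\Sigma_I$ be the union of the boundaries of the children of $I$. If $I$ has level $j$ and $J$ has level $l$, then for every $t$
\begin{equation}\label{ip}
|\inn{\psi_J}{h_I(\cdot-t)}|\lc
\begin{cases}2^{l-j}|I|\,\one[KJ\cap(I+t)\ne\emptyset],&l\le j,\\ |J|\,\one[KJ\cap(\Sigma_I+t)\neq\emptyset],&l>j.\end{cases}
\end{equation}
For $l<j$ this follows from $\int h_I=0$. For $l>j$ it follows from $\int\psi_J=0$, since $h_I$ is locally constant off $\Sigma_I$. The case $l=j$ is trivial. The same bounds hold for $\phi_J$.

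\subsection{Coefficients of translates}\label{coef}
Let $s>\sigma-1$ and $\bar p=\max\{1,p\}$. Because $F^s_{p,q}\subset B^{s-\sigma}_{\bar p,\infty}$, the $k$-th Littlewood-Paley piece of $f$ has $L_{\bar p}$ norm $O(2^{-k(s-\sigma)}\|f\|)$. Because $h_I$ has bounded variation, its $k$-th piece has $L_1$ norm $O_I(2^{-k})$. By Young's inequality, $t\mapsto c_I(f^t)$ belongs to $L_{\bar p}(\R^d)$, and it depends continuously on $f\in F^s_{p,q}$.

\subsection{Shifts}
The next lemma is a version of Figiel's estimate in which the shift may change with the level.

\begin{lemma}\label{shift}
Let $n\geq1$, and let $m_l\in\Z^d$ satisfy $|m_l|_\infty\le2^n$. For sequences indexed by cubes put $(Tw)_J=w_{J+2^{-l}m_l}$, $J\in\cD_l$. Then
\[
\|Tw\|_{p,q}\lc n^{|1/p-1/q|}\|w\|_{p,q}.
\]
\end{lemma}

\begin{proof}
Shifting a family of cubes increases the measure of its union by a factor of at most $3^d+n$. Indeed, let $Q$ be a maximal member of the family. Its subcubes of side at most $2^{-n}\ell(Q)$ stay in $3Q$. Each of the other $n$ generations moves into a translate of $Q$.

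Let $p\le q$ and let $w$ be finitely supported. Put $G=(\sum|w_J|^q\one_J)^{1/q}$ and $\Omega_k=\{G>2^k\}$. Let $\mathcal Q_k$ consist of the cubes with $|J\cap\Omega_k|>|J|/2\ge|J\cap\Omega_{k+1}|$. The union of these cubes has measure at most $2|\Omega_k|$. Integrating $G^q$ over the part of this union outside $\Omega_{k+1}$ gives $\sum_{J\in\mathcal Q_k}|J||w_J|^q\lc2^{kq}|\Omega_k|$. By H\"older's inequality,
\[
\|T(w\one_{\mathcal Q_k})\|_{p,q}^p\lc(n|\Omega_k|)^{1-p/q}(2^{kq}|\Omega_k|)^{p/q}=n^{1-p/q}2^{kp}|\Omega_k|.
\]
Since $p/q\le1$, we may sum these bounds over $k$.

If $q<p$, replace $|w_J|$ by a small power of it to arrange $1<q<p$. The claim then follows by duality, since the adjoint of $T$ for the pairing $\sum|J|w_Jv_J$ is the opposite shift.
\end{proof}

\subsection{Haar sums}
In the range \eqref{old} the following lemma is contained in \cite{Tr10}. We need it for smaller $s$ as well.

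\begin{lemma}\label{synth}
Let $\sigma-1<s<\min\{1/p,1/q\}$ and $\|b\|_{p,q}<\infty$. Then $Rb=\sum_Ib_I\ell(I)^sh_I$ converges unconditionally in $F^s_{p,q}$, and $\|Rb\|\lc\|b\|_{p,q}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for finite sums. Let $g_j=\sum|b_I|\one_I$, summed over level $j$. We estimate the coefficient $w_J$ of $Rb$, for $J$ of level $l$, by \eqref{ip}.

For $n\ge0$ and $u<\rho$, the Haar functions of level $l+n$ contribute at most a constant times
\[
2^{-n(s+d+1)}\sum_{I\cap KJ\ne\emptyset}|b_I|\lc2^{-n(s+d+1-d/u)}\inf_J(\cM g_{l+n}^u)^{1/u}.
\]
Choose $u$ so close to $\rho$ that $s+d+1>d/u$. By the Fefferman-Stein inequality, the norms of these contributions are $O(2^{-n\eps}\|b\|_{p,q})$ for some $\eps>0$.

For $n\ge1$, the Haar functions of level $l-n$ contribute a sequence of norm at most $C2^{ns}\|(\sum_I|b_I|^q\one_{V_I})^{1/q}\|_p$. Here $V_I$ is the union of the cubes $J$ of side $2^{-n}\ell(I)$ for which $KJ$ meets $\Sigma_I$. Thus $V_I\subset CI$ and $|V_I|\lc2^{-n}|I|$. We claim that for $v>\max\{p,q\}$
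\begin{equation}\label{thin}
\Big\|\Big(\sum_I|b_I|^q\one_{V_I}\Big)^{1/q}\Big\|_p\lc2^{-n/v}\|b\|_{p,q}.
\end{equation}
Taking powers, we may assume $p,q>1$. Test against nonnegative $(G_j)\in L_{p'}(\ell_{q'})$. For $I$ of level $j$, H\"older's inequality gives
\[
\int_{V_I}G_j\lc2^{-n/v}|I|\inf_I(\cM G_j^{v'})^{1/v'} .
\]
As $v'<\min\{p',q'\}$, \eqref{thin} follows from the Fefferman-Stein inequality. Choose $v$ with $1/v>s$ and sum over $n$.
\end{proof}

\section{Upper bounds for translated Haar projections}\label{upper}

In this section we assume \eqref{new}. By Lemma \ref{synth} we have $\cU_f(t)\lc\|b(f^t)\|_{p,q}$, so it remains to estimate the Haar coefficients. Until the last subsection, $f$ is a finite sum \eqref{wav} with $\|w\|_{p,q}\le1$.

\subsection*{\it Basic reductions}
Fix an odd integer $K_1\ge K+6$ and put $W_l=\sum|w_J|\one_{K_1J}$, summed over level $l$. This function is constant on the cubes of $\cD_l$, and $\|(W_l)\|_{L_p(\ell_q)}\lc1$. For $n\geq1$ let
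\[
S_n=\big\{z\in\{0,\dots,2^n\}^d: z_k\in\{0,2^{n-1},2^n\}\text{ for some }k\big\},
\]
so that $\#S_n\approx2^{n(d-1)}$. Write $t_{(l)}=2^{-l}\fl{2^lt}$, with the integer part taken in each coordinate. For $I\in\cD_j$ with corner $x_I=2^{-j}\mu$, and $l=j+n$, define
\[
\beta_{n,I}(t)=2^{-n(s+d)}\sum_{z\in S_n}W_l(x_I+t_{(l)}+2^{-l}z).
\]
Then \eqref{ip} gives
\[
|b_I(f^t)|\lc\sum_{n=0}^j2^{-n(1-s)}\inf_{I+t}W_{j-n}+\sum_{n\ge1}\beta_{n,I}(t).
\]
Put
\[
B_{n,j}(x,t)=\sum_{I\in\cD_j}\beta_{n,I}(t)\one_{I+t_{(j+n)}}(x),\qquad Z_n(t)=\big\|(B_{n,j}(\cdot,t))_j\big\|_{L_p(\ell_q)}.
\]
Since $s<1$, we obtain
\begin{equation}\label{red}
\|b(f^t)\|_{p,q}^\rho\lc1+\sum_{n\ge1}Z_n(t)^\rho .
\end{equation}

Let $[\mu]\in\{0,\dots,2^n-1\}^d$ denote the residue of $\mu\in\Z^d$ modulo $2^n$. With $l=j+n$ the definition of $B_{n,j}$ can be rewritten as
\begin{equation}\label{Bform}
B_{n,j}(x,t)=2^{-n(s+d)}\sum_{z\in S_n}W_l\Big(x+2^{-l}\big(z-\big[\fl{2^lx}-\fl{2^lt}\big]\big)\Big).
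\end{equation}
In particular, $B_{n,j}(\cdot,t)$ depends only on the binary digits of the coordinates of $t$ in positions $j+1,\dots,j+n$.

\subsection*{\it Two estimates for $Z_n$}

\begin{proposition}\label{two}
{\rm(i)} $\|Z_n\|_p\lc n^{|1/p-1/q|}\,2^{n(\frac{d-1}\rho-d-s)}$.

{\rm(ii)} $\|Z_n\|_\infty\lc2^{n(\kappa(u)-s)}$ if $u<\min\{p,q\}$, and also if $u=q\le p$.
\end{proposition}

\begin{proof}
(i) By periodicity we may substitute $t=x-y$ in the inner integral of
\[
\|Z_n\|_p^p=\int_{\R^d}\int_{[0,1)^d}\Big(\sum_jB_{n,j}(x,t)^q\Big)^{p/q}dt\,dx .
\]
We have $\fl{2^lx}-\fl{2^l(x-y)}\in\fl{2^ly}+\{0,1\}^d$. So \eqref{Bform} yields
\[
B_{n,j}(x,x-y)\le2^{-n(s+d)}\sum_{z\in S_n}\sum_{e\in\{0,1\}^d}W_l\big(x+2^{-l}m_l(y,z,e)\big),
\]
where $m_l(y,z,e)=z-[\fl{2^ly}+e]$. These vectors do not depend on $x$, and $|m_l|_\infty\le2^n$. For fixed $y$, apply Lemma \ref{shift} to each of the $O(2^{n(d-1)})$ terms and use the $\rho$-triangle inequality. Then integrate in $y$.

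(ii) The points in the sum defining $\beta_{n,I}(t)$ lie in different cubes of $\cD_l$. H\"older's inequality for $u\ge1$, or subadditivity for $u\le1$, gives
\[
\beta_{n,I}(t)^u\lc2^{-nu(s+d)}\,2^{n(d-1)(u-1)_+}\,2^{nd}\,\frac1{|I|}\int_{3(I+t_{(l)})}W_l^u .
\]
The product of the three powers of $2$ is $2^{nu(\kappa(u)-s)}$. If $u<\min\{p,q\}$, apply the Fefferman-Stein inequality. If $u=q\le p$, integrate $\sum_jB_{n,j}^q$ against a nonnegative $G\in L_{(p/q)'}$. The result is at most $C2^{nq(\kappa(q)-s)}\int\sum_lW_l^q\,\cM G$, which gives the claim.
\end{proof}

Since $\frac{d-1}\rho-d\le\sigma-1<s$, part (i) provides $\delta>0$ with
\begin{equation}\label{mean}
\|Z_n\|_p\lc2^{-2\delta n}.
\end{equation}
If $p\le q$, then $\frac{d-1}\rho-d=\kappa(p)-1/p$. In that case (i), (ii) and H\"older's inequality in $t$ give, for $p\le r<\infty$ and every $\eps>0$,
\begin{equation}\label{pleq}
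\|Z_n\|_r\lc_\eps2^{n(\kappa(p)-\frac1r-s+\eps)}.
\end{equation}

\subsection*{\it Exceptional levels}
For $q<p$ the exponent $\kappa(q)$ in (ii) is too large for this argument. We show instead that, for most $t$, only a few levels are responsible for the size of $Z_n(t)$.

We use the following inequality of Talagrand \cite[Theorem 3.1.1]{Ta}. Let $A$ be a subset of a finite product of finite probability spaces, and let $a\ge2$ be an integer. For a point $\xi$ put
\[
k(\xi)=\min_{\eta^1,\dots,\eta^a\in A}\#\big\{j:\xi_j\notin\{\eta^1_j,\dots,\eta^a_j\}\big\}.
\]
Then
\begin{equation}\label{tal}
\mathbb E\,a^{k}\le\mathbb P(A)^{-a}.
\end{equation}

Let $\widetilde Z_n$ be defined as $Z_n$, with $\ell_p$ in place of $\ell_q$. When $q<p$ we have $\|w\|_{p,p}\le1$. So $\widetilde Z_n$ satisfies Proposition \ref{two} with $q=p$, and also \eqref{pleq}.

\begin{proposition}\label{exc}
Let $q<p$, $\gamma=1/q-1/p$, and let $\eps>0$ be small. There are functions $k_n\ge0$ such that
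\[
Z_n(t)\lc2^{-\delta n}+k_n(t)^\gamma\widetilde Z_n(t),\qquad \|k_n\|_r\lc2^{\eps n}+r\quad(r\ge1).
\]
The constants depend on $\eps$ but not on $r$.
\end{proposition}

\begin{proof}
Fix a residue class $\mathcal C$ of levels modulo $n$. For $j\in\mathcal C$ let $\xi_j$ be the block of digits of $t$ in positions $j+1,\dots,j+n$. These blocks are independent, $B_{n,j}$ is a function of $x$ and $\xi_j$, and only finitely many $B_{n,j}$ are nonzero. By Chebyshev's inequality the set
\[
A=\Big\{\xi:\Big\|\sum_{j\in\mathcal C}B_{n,j}(\cdot,\xi_j)^q\Big\|_{p/q}\le2\|Z_n\|_p^q\Big\}
\]
has probability at least $1/2$. Apply \eqref{tal} with $a=\lceil2^{\eps n}\rceil$. It gives $\mathbb P(k\log a>a+y)\le e^{-y}$ for $y>0$, and hence
\[
\|k\|_r\lc\frac{a+r}{\log a}\lc\frac{2^{\eps n}+r}n .
\]
For each $\xi$ there are $\eta^1,\dots,\eta^a\in A$ such that $\xi_j\in\{\eta^1_j,\dots,\eta^a_j\}$ for all but $k(\xi)$ levels $j$. By positivity and the triangle inequality, the sum of $B_{n,j}(\cdot,\xi_j)^q$ over the nonexceptional levels has $L_{p/q}$ norm at most $2a\|Z_n\|_p^q$.

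Now add up the $n$ residue classes. Let $k_n(t)$ be the total number of exceptional levels, and apply H\"older's inequality to the sum over these levels. We get
\[
Z_n(t)^q\le2na\|Z_n\|_p^q+k_n(t)^{1-q/p}\widetilde Z_n(t)^q .
\]
For $\eps<q\delta$ the first term is $O(2^{-q\delta n})$, by \eqref{mean}.
\end{proof}

\subsection*{\it Proof of the positive assertions}
Assume \eqref{rrange}. We may suppose $r\ge p$. We claim that $\|Z_n\|_r$ decays geometrically in $n$. For $p\le q$ this is \eqref{pleq}. For $q<p$ choose $r_1\in(r,\infty)$ with $s>\kappa(p)-1/r_1$, and let $1/r=1/r_1+1/r_2$. By Proposition \ref{exc} and \eqref{pleq},
\[
\|Z_n\|_r\lc2^{-\delta n}+\|k_n^\gamma\|_{r_2}\|\widetilde Z_n\|_{r_1}\lc2^{-\delta n}+2^{n(\kappa(p)-\frac1{r_1}-s+(1+\gamma)\eps)},
\]
and we take $\eps$ small. Now \eqref{red} gives
\begin{equation}\label{key}
\Big(\int_{[0,1)^d}\|b(f^t)\|_{p,q}^r\,dt\Big)^{1/r}\lc\|f\|
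\end{equation}
for finite wavelet sums. By \S\ref{coef} and Fatou's lemma, \eqref{key} extends to all $f\in F^s_{p,q}$. With Lemma \ref{synth} this proves the sufficiency in Theorem \ref{moments}.

Under \eqref{new} we may take $r=p$. Then the series $Rb(f^t)$ converges unconditionally for almost every $t$, and we must identify its sum. If $f$ is a finite wavelet sum, the series also converges in $L_2$, so the sum is $f^t$. For general $f$ take finite wavelet sums $f_k\to f$. By \eqref{key} and Lemma \ref{synth}, along a subsequence, $f_k^t=Rb(f_k^t)\to Rb(f^t)$ for almost every $t$. Hence $Rb(f^t)=f^t$, and (AE) holds. It also follows that $\|f\|\lc\|b(f^t)\|_{p,q}$ almost everywhere, which together with \eqref{key} proves Corollary \ref{dyad}.

In the situation of Theorem \ref{growth} we have $\rho=1$ and $\gamma<1$. Fix a small $\eps$ with $\gamma\eps<s+1-1/p$. Propositions \ref{two}(ii) and \ref{exc} give
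\[
\|Z_n\|_r\lc\min\Big\{2^{n(\frac1q-1-s)},\ 2^{-\delta n}+(2^{\eps n}+r)^\gamma\,2^{n(\frac1p-1-s)}\Big\}.
\]
Use the first bound for $2^n\le r$ and the second for $2^n>r$. Then \eqref{red} yields
\[
\Gamma_r\lc r^{\frac1q-1-s}+\sum_{2^n\le r}2^{n(\frac1q-1-s)},
\]
which is the asserted upper bound. \qed

\section{Test functions that are bad for every translation}\label{test}

From now on, for a cube $I$, the symbols $h_I$, $c_I$ and $b_I$ refer to $\epsilon=(1,0,\dots,0)$. Choose a real $\phi\in C_c^\infty((-2,2)^d)$ with the vanishing moments needed in \eqref{atoms}, such that
\[
\phi(x)=x_1\ \text{ on }[-1,1]^d,\qquad \Psi(0)=1,\quad\text{where }\Psi(u)=\int_{x_1>u}\phi(x)\,dx .
\]
This is possible because the monomials and $\one_{\{x_1>0\}}$ are linearly independent on $(-2,2)^d\setminus[-1,1]^d$. Fix $c\in(0,1/2)$ with $\Psi\ge1/2$ on $[-c,c]$. Note that
\begin{equation}\label{lin}
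\inn{h_I}{\phi_J}=-\frac{\ell(I)}{4\ell(J)}\,|I|\qquad\text{if }I\subset J.
\end{equation}

\begin{lemma}\label{sign}
For $f\in C_c^\infty$ and $t\in\R^d$ put
\[
\lambda_J=\sup_I\ \ell(J)^{-s}|J|^{-1}\big|c_I(f^t)\inn{h_I}{\phi_J}\big| .
\]
Then $\cU_f(t)\gc\|\lambda\|_{p,q}\gc\|b(f^t)\|_{p,q}$.
\end{lemma}

\begin{proof}
Let $g=\sum_{I\in E}\pm c_I(f^t)h_I$, with $E$ finite and independent random signs. Since $g$ is a difference of two projections, $\|g\|\lc\cU_f(t)$. Conditioning on all signs but one shows that
\[
\mathbb E|\inn g{\phi_J}|^\rho\ge\tfrac12\max_{I\in E}|c_I(f^t)\inn{h_I}{\phi_J}|^\rho .
\]
Apply \eqref{atoms} to $g$, use Minkowski's inequality in $L_{p/\rho}(\ell_{q/\rho})$, and let $E$ increase. This proves the first inequality. The second is \eqref{lin} with $I=J$.
\end{proof}

\begin{proposition}\label{bad}
If \eqref{new} fails, then
\[
\sup\Big\{\inf_t\cU_f(t):f\in C_c^\infty,\ \|f\|\le1\Big\}=\infty .
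\]
\end{proposition}

\begin{proof}
We may assume $t\in[0,1)^d$. Let $\chi\in C_c^\infty$ equal $1$ on $[0,2]^d$, and put $e_\omega(x)=e^{2\pi i\omega x_1}\chi(x)$. For $I\subset[0,1)^d$ a direct integration gives
\begin{equation}\label{exp}
|c_I(e_\omega^t)|=\frac{2\sin^2(\pi\omega\ell(I)/2)}{\pi\omega\ell(I)},
\end{equation}
whatever the value of $t$. If $\omega\approx2^j$, the $l$-th Littlewood-Paley piece of $e_\omega$ is $O_A(2^{-A|l-j|}(1+|x|)^{-A})$ for every $A$. Hence, for distinct $j_1,\dots,j_M\ge0$ and $\omega_k\approx2^{j_k}$,
\begin{equation}\label{lac}
\Big\|\sum_{k=1}^M2^{-j_ks}e_{\omega_k}\Big\|\lc M^{1/q}.
\end{equation}
Below, $N$ is a large integer.

\smallskip
\emph{Case 1: $s\ge\min\{1,1/p\}$.} Let $f=x_1\chi$. Then $|b_I(f^t)|=\ell(I)^{1-s}/4$ for all $I\subset[0,1)^d$. If $s\ge1$, Lemma \ref{sign} gives $\cU_f\equiv\infty$. If $s\ge1/p$, the same holds because $h_I\notin F^s_{p,q}$.

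\smallskip
\emph{Case 2: $s\le-1$.} Let $f=2^{-Ns}e_\omega$ with $\omega=2^N/3$, so that $\|f\|\lc1$. For $I\subset[0,1)^d$ of level $j<N$, the squared sine in \eqref{exp} equals $3/4$. Thus $|b_I(f^t)|\approx2^{-(N-j)(s+1)}\ge1$, and $\cU_f(t)\gc N^{1/q}$.

\smallskip
\emph{Case 3: $1/q\le s<1$.} Let $f=\sum_{k=1}^M2^{-kNs}e_{2^{kN}}$, so that $\|f\|\lc M^{1/q}$. Let $I\subset[0,1)^d$ have level $kN$. By \eqref{exp}, the $k$-th term contributes $2/\pi$ in modulus to $b_I(f^t)$. The later terms contribute nothing, and the earlier ones contribute $O(2^{-N(1-s)})$. So $|b_I(f^t)|\ge1/2$.

For $3\le v<N$ consider the cubes $J\subset I$ of level $kN+v$ whose corner lies on the left face of $I$ (the face where $x_1$ is smallest), at distance at least $2\ell(J)$ from the other faces. They fill a fraction $\approx2^{-v}$ of $I$. They satisfy $\inn{h_I}{\phi_J}=|J|$, so $\lambda_J\ge2^{vs-1}$. Therefore, on $[0,1)^d$,
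\[
\sum_J\lambda_J^q\one_J(x)\ge\sum_{k=1}^MY(2^{kN}x),
\]
where $Y\ge0$ is $\Z^d$-periodic, constant on the cubes of $\cD_N$, and
\[
\int_{[0,1)^d}Y\gc\sum_{3\le v<N}2^{v(sq-1)}\gc N .
\]
The functions $Y(2^{kN}\cdot)$ are bounded, independent and identically distributed. By the law of large numbers, $\|\lambda\|_{p,q}^q\gc MN$ once $M$ is large in terms of $N$. Hence $\cU_f(t)\gc N^{1/q}\|f\|$.

\smallskip
\emph{Case 4: $-1<s\le\sigma-1$ and $s<1$.} Here $\rho<1$ and $s+d+1\le d/\rho$. If $|b_I(f^t)|\ge1/8$ and $J\supset I$ has side $2^n\ell(I)$, then by \eqref{lin}
\begin{equation}\label{anc}
\lambda_J\gc2^{-n(s+d+1)}\ge2^{-nd/\rho}.
\end{equation}

Suppose first that $\rho=p$. Let $f=2^{-Ns}\phi(2^N\cdot)$, so that $\|f\|\lc2^{-Nd/p}$. The cube $I\in\cD_N$ containing $-t$ has $b_I(f^t)=-1/4$. Let $J_n$ be its ancestor of level $N-n$. By \eqref{anc},
\[
\|\lambda\|_{p,q}^p\gc\sum_{n=1}^N2^{-nd}|J_n\setminus J_{n-1}|\gc N2^{-Nd}.
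\]
Thus $\cU_f(t)\gc N^{1/p}\|f\|$.

Suppose now that $\rho=q<p$. For an integer $L>N$ let $f=\sum_{k=1}^Mf_k$, where
\[
f_k(x)=2^{-(kL+N)s}\sum_{y\in2^{-kL}\Z^d\cap[0,1)^d}\phi\big(2^{kL+N}(x-y)\big).
\]
Let $A_k$ be the union of the cubes of level $kL+N$ whose corners are these points $y$. The sets $A_k$ are independent, and each has measure $2^{-Nd}$. By \eqref{atoms} and the law of large numbers,
\[
\|f\|^q\lc\Big\|\sum_k\one_{A_k}\Big\|_{p/q}\lc M2^{-Nd}
\]
for $M$ large in terms of $N$, independently of $L$.

The cube $I$ of level $kL+N$ containing $y-t$ has $b_I(f_k^t)=-1/4$. For $k'\ne k$, \eqref{ip} gives $|b_I(f_{k'}^t)|\lc2^{-L|k-k'|(1-|s|)}$. So $|b_I(f^t)|\ge1/8$ if $L$ is large. The ancestors of these cubes at levels $kL+N-n$, $0\le n\le N$, are distinct and lie in $[-1,1]^d$. By H\"older's inequality and \eqref{anc},
\[
\|\lambda\|_{p,q}^q\gc\sum_{k=1}^M\sum_{n=0}^N2^{(n-N)d}\,2^{-nd}\ge MN2^{-Nd}.
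\]
Thus $\cU_f(t)\gc N^{1/q}\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, conclusion]
Assume (AE). Then $\cU_f<\infty$ almost everywhere, for every $f$. In particular $s<1/p$, by Case 1 above. The closed graph theorem shows that $f\mapsto(t\mapsto c_I(f^t))$ is continuous into $L_1^{\rm loc}$, and likewise for the other Haar coefficients. By Fatou's lemma the sets
\[
X_k=\big\{f:|\{t\in[0,1)^d:\cU_f(t)>k\}|\le1/3\big\}
\]
are closed. They cover $F^s_{p,q}$, so one of them contains a ball. Taking differences, we find $C$ such that $\cU_f\le C\|f\|$ on a set of measure at least $1/3$, for every $f$. By Proposition \ref{bad}, \eqref{new} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
In this range the Haar functions belong to $F^s_{p,q}$ and the coefficient functionals are continuous \cite{GSU1}. So $\|P_Ef^t\|$ is jointly continuous in $(f,t)$ for finite $E$. By compactness, the sets
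\[
O_k=\{f:\cU_f(t)>k\text{ for all }t\in[0,1]^d\}
\]
are open.

Choose $s_1$ with $s<s_1<\min\{1,1/p\}$. By \eqref{old}, $\mathscr H$ is unconditional in $F^{s_1}_{p,p}\subset F^s_{p,q}$. Hence $\cU_g$ is bounded for every $g\in C_c^\infty$. Proposition \ref{bad} now gives elements of $O_k$ arbitrarily close to $g$, so $O_k$ is dense. By Baire's theorem $\bigcap_kO_k$ is a dense $G_\delta$ set, and its elements satisfy $\cU_f\equiv\infty$.
\end{proof}

\section{Lower bounds for the moments}\label{lower}

\subsection*{\it Proof of Theorem \ref{moments}, conclusion}
If \eqref{new} fails, then $\Gamma_r=\infty$ by Proposition \ref{bad}. It remains to consider $s\le\kappa(p)-1/r$.

Put $\theta=d$ if $p\le1$ and $\theta=1$ if $p>1$, so that $\kappa(p)=\theta(1/p-1)$. Let $f=2^{-Ns}\sum_J\phi_J$. The sum runs over the $2^{N(d-\theta)}$ cubes $J\in\cD_N$ in $[0,1)^d$ whose corners have their first $\theta$ coordinates equal to zero. By \eqref{atoms}, $\|f\|\lc2^{-N\theta/p}$.

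Let $3\le n\le N$ and $j=N-n$. Suppose that $|a+t_1|\le c2^{-N}$ for some $a\in2^{-j}\Z$. The set of such $t$ has measure $2c2^{-n}$. Summing over the cubes $I\in\cD_j$ whose left face lies in $\{x_1=a\}$, we get
\[
\sum_I|I|\,c_I(f^t)=\int_{x_1>a}f^t=2^{-N(s+\theta)}\Psi\big(2^N(a+t_1)\big)\ge\tfrac12\,2^{-N(s+\theta)} .
\]
Only $O(2^{j(d-\theta)})$ of these coefficients are nonzero. We use H\"older's inequality if $p>1$, and the largest term if $p\le1$. With Lemma \ref{sign} this gives
\[
\cU_f(t)\gc2^{js}\,2^{-j\kappa(p)}\,2^{-N(s+\theta)}\gc2^{n(\kappa(p)-s)}\|f\|\ge2^{n/r}\|f\| .
\]
So there is $c'>0$ with $|\{\cU_f\ge c'2^{n/r}\|f\|\}|\gc2^{-n}$ for $3\le n\le N$. Hence $\|\cU_f\|_r^r\gc N\|f\|^r$, and $\Gamma_r=\infty$. \qed

\subsection*{\it Proof of Theorem \ref{growth}, conclusion}
We adapt the constructions of \cite{SU}, keeping track of the finest level used. Since $\Gamma_r\ge\Gamma_2>0$, we may assume that $r$ is large. Let $\tau=1-(s+1)q\ge0$. For $N\ge4$ choose sets of integers as follows:
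\begin{align*}
\tau>0:&\quad U=\{1\},\quad V=\{N\},\quad\cJ=\{1,\dots,2^N\};\\
\tau=0:&\quad U=\{1,\dots,N\},\quad V=\{2N+1,\dots,3N\},\\
&\quad\cJ=\{3Nk:1\le k\le2^{3N}\}.
\end{align*}
Put $M=\#\cJ=2^{\max V}$ and $l_*=\max\cJ+\max V$. The sums $i+v$, with $i\in\cJ$ and $v\in V$, are distinct. So are the sums $i+n$ with $n\in U$. Take $N$ maximal with $l_*\le r$.

Let $\cF_{i,v}$ consist of the cubes of level $i+v$ in $[-1,3)^d$ whose left face lies in $\{x_1\in2^{-i}\Z\}$. Define
\[
f=\sum_{i\in\cJ}\pm f_i,\qquad f_i=2^{-is}\sum_{v\in V}2^v\sum_{J\in\cF_{i,v}}\phi_J .
\]
By \eqref{atoms}, $\|f\|^q\lc\|G\|_{p/q}$ for every choice of signs, where
\[
G=\sum_{i\in\cJ}\sum_{v\in V}2^{v(1-\tau)}\sum_{J\in\cF_{i,v}}\one_J .
\]
Let $Q\in\cD_m$. The cubes of $\cF_{i,v}$ contained in $Q$ fill a fraction at most $2^{-v}$ of it if $i\ge m$. The fraction is at most $2^{m-i-v}$ if $i<m\le i+v$, and zero if $i+v<m$. The sum of these fractions over $i\in\cJ$ is at most $M2^{-v}+2\le3M2^{-v}$. The larger cubes contribute a constant on $Q$. So on each unit cube both the mean and the dyadic $BMO$ norm of $G$ are $O(M\sum_V2^{-v\tau})$. By the John-Nirenberg inequality,
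\begin{equation}\label{in}
\|f\|^q\lc M\sum_{v\in V}2^{-v\tau}.
\end{equation}

Let $T=\{t\in[0,1)^d:t_1\le c2^{-l_*}\}$. Take $t\in T$, $n\in U$ and $I\in\cF_{i,n}$ with $I\subset[0,1)^d$. The only atoms of $f_i^t$ that meet $I$ are those along its left face, and they meet only its left half. There $\sum_{J\in\cF_{i,v}}\phi_J$ has period $2^{-i-v}$ in each of $x_2,\dots,x_d$. Consequently
\[
b_I(f_i^t)=2^{n(s+1)}\sum_{v\in V}\Psi(2^{i+v}t_1)\ge\tfrac12\,2^{n(s+1)}\,\#V .
\]
For random signs we have $\mathbb E|b_I(f^t)|^q\ge\frac12|b_I(f_i^t)|^q$. Lemma \ref{sign} and H\"older's inequality on $[0,1)^d$ therefore give
\[
\mathbb E\,\cU_f(t)^q\gc\sum_{I\subset[0,1)^d}|I|\,\mathbb E|b_I(f^t)|^q\gc M(\#V)^q\sum_{n\in U}2^{-n\tau}.
\]
For some choice of signs, the average of $\cU_f^q$ over $T$ satisfies the same lower bound. Since $r\ge q$ and $|T|^{1/r}\gc1$, comparison with \eqref{in} shows that
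\[
\Gamma_r^q\gc(\#V)^q\,\frac{\sum_{n\in U}2^{-n\tau}}{\sum_{v\in V}2^{-v\tau}} .
\]
If $\tau>0$, the right side is $\approx2^{N\tau}\approx r^{1-(s+1)q}$. If $\tau=0$, it is $N^q\approx(\log r)^q$. \qed

\section{Concluding remarks}\label{remarks}

\subsection{}
The null set in Theorem \ref{main} can be large in the sense of category. Suppose that $\kappa(p)<s<\min\{1,1/p\}$ and that \eqref{old} fails. By the uniform boundedness principle, a generic $f$ has $\cU_f(t)=\infty$ at every rational $t$. Since $\cU_f$ is lower semicontinuous, it is then infinite on a dense $G_\delta$ set. If \eqref{new} holds, this set has measure zero.

\subsection{}
Theorem \ref{growth} and Chebyshev's inequality give tail bounds. For example, let $2<p<\infty$ and $\|f\|_{L^s_p}\le1$. For large $\lambda$, the measure of $\{t\in[0,1)^d:\cU_f(t)>\lambda\}$ is at most $\exp(-c_1\lambda^{1/(-s-1/2)})$ if $-1/p'<s<-1/2$. It is at most $\exp(-e^{c_1\lambda})$ if $s=-1/2$. Here $c_1>0$ depends on $d,p,s$.

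\subsection{}
Theorems \ref{main} and \ref{moments} cover all parameters, but Theorem \ref{growth} does not. We have not determined the growth of $\Gamma_r$ when $q<1$ or when $s=\kappa(p)$. We also leave open whether $\cU_f\in L_{r,\infty}$ on the line $s=\kappa(p)-1/r$ for general $q$.

\begin{thebibliography}{99}

\bibitem{CS} M. Christ, A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006), 447--473.

\bibitem{Da} B. Davis, \emph{Hardy spaces and rearrangements}, Trans. Amer. Math. Soc. 261 (1980), 211--233.

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{Fi} T. Figiel, \emph{On equivalence of some bases to the Haar system in spaces of vector-valued functions}, Bull. Polish Acad. Sci. Math. 36 (1988), 119--131.

\bibitem{FJ} M. Frazier, B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

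\bibitem{GJ} J. Garnett, P. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. 99 (1982), 351--371.

\bibitem{GSU1} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{The Haar system as a Schauder basis in spaces of Hardy-Sobolev type}, J. Fourier Anal. Appl. 24 (2018), 1319--1339.

\bibitem{GSU2} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{The Haar system in Triebel-Lizorkin spaces: endpoint results}, J. Geom. Anal. 31 (2021), 9045--9089.

\bibitem{GSU3} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{Haar frame characterizations of Besov-Sobolev spaces and optimal embeddings into their dyadic counterparts}, arXiv:2209.02630.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem{SU} A. Seeger, T. Ullrich, \emph{Haar projection numbers and failure of unconditional convergence in Sobolev spaces}, Math. Z. 285 (2017), 91--119.

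\bibitem{SU2} A. Seeger, T. Ullrich, \emph{Lower bounds for Haar projections: deterministic examples}, Constr. Approx. 46 (2017), 227--242.

\bibitem{Ta} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.

\bibitem{Tr08} H. Triebel, \emph{Function spaces and wavelets on domains}, EMS, Z\"urich, 2008.

\bibitem{Tr10} H. Triebel, \emph{Bases in function spaces, sampling, discrepancy, numerical integration}, EMS, Z\"urich, 2010.

\end{thebibliography}

\end{document}
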